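\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{exex}{Extremal Example}
\def\eps{\varepsilon}

\title{Exact minimum degree bounds for monochromatic triangle tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $2$-edge-coloured graph on $n$ vertices with minimum degree $\delta\ge 4n/5$. We prove that, if $n$ is sufficiently large, then $G$ contains
$$\left\lfloor\min\left\{\frac{\delta+1}{5},\ \frac{3\delta-2n+1}{4},\ \frac{5\delta-4n+1}{2}\right\}\right\rfloor$$
vertex-disjoint triangles of the same colour, and that this is best possible for every $\delta$. Balogh, Freschi and Treglown had settled the ranges $\delta\le 5n/6$ and $\delta\ge 65n/66$ and proposed a formula for the remaining degrees. Our result shows that their formula fails when $6/7<\delta/n<10/11$ and $n$ is large.

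We also determine, for all $n$ and $\delta$, how many vertex-disjoint monochromatic triangles can be guaranteed when their colours may differ. This removes the $o(n)$ error term from a second theorem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Given a graph $H$, let $mH$ be the disjoint union of $m$ copies of $H$. A subgraph of this form is an \emph{$H$-tiling}. Two classical results describe the triangle tilings that appear in every $2$-edge-coloured complete graph.

\begin{theorem}[Burr, Erd\H os and Spencer~\cite{BES}]
If $m\ge2$, then the Ramsey number of $mK_3$ is $5m$.
\end{theorem}

\begin{theorem}[Moon~\cite{Moon}]\label{thm:moon}
If $m\ge 2$, then every $2$-edge-coloured $K_{3m+2}$ contains $m$ vertex-disjoint monochromatic triangles, not necessarily of the same colour.
\end{theorem}

Schelp~\cite{Schelp} asked how such statements change when the host graph is only required to have large minimum degree. For matchings this was answered by Gy\'arf\'as and S\'ark\"ozy~\cite{GS} for two colours, and by Omidi, Raeisi and Rahimi~\cite{ORR} in general. For triangles the problem starts at minimum degree $4n/5$, since below this there need not be any monochromatic triangle. Balogh, Freschi and Treglown proved the following.

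\begin{theorem}[Balogh, Freschi and Treglown~\cite{BFT}]\label{thm:BFT}
Let $G$ be a $2$-edge-coloured $n$-vertex graph with minimum degree $\delta\ge 4n/5$.
\begin{enumerate}[label=(\roman*)]
\item $G$ contains a monochromatic $mK_3$, where $m=\lfloor(\delta+1)/5\rfloor$ if $\delta\ge 65n/66$, and $m=\lceil(5\delta-4n)/2\rceil$ if $\delta\le 5n/6$.
\item $G$ contains $m$ vertex-disjoint monochromatic triangles, where $m=\lfloor(2\delta-n)/3\rfloor$ if $\delta\ge 7n/8$, $m=\lfloor(4\delta-3n)/2\rfloor-o(n)$ if $5n/6\le\delta\le 7n/8$, and $m=5\delta-4n$ if $\delta\le 5n/6$.
\end{enumerate}
\end{theorem}

They expected that the $o(n)$ term in (ii) is unnecessary. For the degrees missing from (i), they posed the following as their main open problem.

\begin{question}[{\cite[Question 1.6]{BFT}}]\label{q:BFT}
For $n\ge25$, can one take $m=\lfloor(\delta+1)/5\rfloor$ in (i) when $\delta\ge 15n/17$, $m=\lfloor(4\delta-3n+1)/3\rfloor$ when $6n/7\le\delta\le 15n/17$, and $m=\lceil(5\delta-4n)/2\rceil$ when $\delta\le 6n/7$?
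\end{question}

More recent work~\cite{ACF,FMT,LTWY} treats general graphs $H$ and more colours in complete, almost complete and random host graphs. To our knowledge, Theorem~\ref{thm:BFT} has not previously been improved.

\subsection{Main results}
Our first theorem covers every minimum degree.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that the following holds. Let $G$ be a $2$-edge-coloured graph on $n\ge n_0$ vertices with minimum degree $\delta$. Then $G$ contains a monochromatic $mK_3$, where
$$m=\begin{cases}
\lfloor(\delta+1)/5\rfloor&\text{if }\ 10n/11\le\delta,\\
\lfloor(3\delta-2n+1)/4\rfloor&\text{if }\ 6n/7\le\delta\le 10n/11,\\
\lceil(5\delta-4n)/2\rceil&\text{if }\ 4n/5\le\delta\le 6n/7.
\end{cases}$$
In each case the value of $m$ is best possible.
\end{theorem}

So for large $n$ the answer to Question~\ref{q:BFT} is positive when $\delta\le 6n/7$ or $\delta\ge 10n/11$, and negative when $\delta/n$ is fixed strictly in between. At $\delta=15n/17$ the correct value is about $11n/68$ rather than $12n/68$. The proof uses the regularity lemma, so $n_0$ is very large, and we do not settle the problem for small $n$. Our second theorem has no such restriction.

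\begin{theorem}\label{thm:mixed}
Every $2$-edge-coloured $n$-vertex graph with minimum degree $\delta\ge4n/5$ contains
$$\left\lfloor\min\left\{\frac{2\delta-n}{3},\ \frac{4\delta-3n}{2},\ 5\delta-4n\right\}\right\rfloor$$
vertex-disjoint monochromatic triangles. This is best possible for all $n$ and $\delta$.
\end{theorem}

\subsection{Organisation of the paper and notation}
Section~\ref{sec:ex} contains the extremal examples, and Section~\ref{sec:mixed} the proof of Theorem~\ref{thm:mixed}. In Section~\ref{sec:frac} we solve the fractional version of the problem. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} by a stability argument, and conclude in Section~\ref{sec:conc}.

From now on all graphs have red and blue edges, and `disjoint' means vertex-disjoint. We count every vertex as a non-neighbour of itself, and call a graph \emph{$d$-dense} if every vertex has at most $d$ non-neighbours. Thus $G$ is $(n-\delta(G))$-dense, and induced subgraphs of $d$-dense graphs are $d$-dense. We write $N(S)$ for the \emph{common} neighbourhood of $S$. In a $d$-dense graph it misses at most $d|S|$ vertices, which we use throughout to build cliques greedily. For a function $f$ on the vertices, put $f(X):=\sum_{x\in X}f(x)$.

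A $K_5$ is \emph{bad} if it has no monochromatic triangle. Each colour then forms a $5$-cycle, so the colours at any one vertex are determined by the remaining $K_4$. Following~\cite{BES}, a \emph{bowtie} is a red and a blue triangle with exactly one common vertex.

\section{Extremal examples for Theorems~\ref{thm:main} and~\ref{thm:mixed}}\label{sec:ex}

Theorem~\ref{thm:mixed} and the first and third cases of Theorem~\ref{thm:main} are sharp by Lemmas 2.1, 2.3 and 2.5 of~\cite{BFT}, respectively. For the second case we need a new example. Like several of those in~\cite{BFT} it is built on a bad $K_5$, but it has edges inside two of the five classes.

\begin{exex}\label{ex}
Let $4n/5\le\delta<n$ and $d:=n-\delta$. Take a blow-up of a bad $K_5$ with classes $R,B,V_1,V_2,V_3$, where $|V_i|=d$, $|R|=\lceil(n-3d)/2\rceil$ and $|B|=\lfloor(n-3d)/2\rfloor$. Make $R$ a red clique and $B$ a blue clique.
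\end{exex}

\begin{lemma}
This graph has minimum degree $\delta$, and each monochromatic $mK_3$ in it satisfies $m\le\lfloor(3\delta-2n+1)/4\rfloor$.
\end{lemma}

\begin{proof}
The vertices of the sets $V_i$ have degree $\delta$ and all others have degree $n-1$. A monochromatic triangle cannot meet three classes. So a red triangle has at least two vertices in $R$, and a blue one has at least two in $B$. Hence $m\le\lfloor|R|/2\rfloor=\lfloor(n-3d+1)/4\rfloor$.
\end{proof}

For instance, if $n=27$ and $\delta=24$, there is no monochromatic $5K_3$, contrary to Question~\ref{q:BFT}.

\section{Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

We begin with some facts that are used in the whole paper.

\begin{fact}\label{fact}
\begin{enumerate}[label=(\roman*)]
\item Every $K_6$ contains two monochromatic triangles.
\item A $K_6$ split into triples $T,T'$ contains a red triangle other than $T$ or a blue triangle other than $T'$. If $T$ is red and $T'$ is blue, then it contains a bowtie.
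\item A $d$-dense graph on $d+s$ vertices has a matching with $\min\{s,\lfloor(d+s)/2\rfloor\}$ edges.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is due to Goodman~\cite{Goodman}, and (iii) is the usual consequence of having minimum degree at least $s$. For (ii), by (i) we may assume that $T$ is red and $T'$ is blue. Five of the nine edges between them have the same colour, say red. So some vertex of $T'$ sends two red edges to $T$.
\end{proof}

Let $S=s_1s_2s_3$ be a triangle that is not monochromatic, say with $s_1s_2$ and $s_1s_3$ red. A vertex of $N(S)$ that forms no monochromatic triangle with two vertices of $S$ is blue to $s_1$, and red to $s_2$ or $s_3$. Split these vertices into the two \emph{sides of $S$}: those that are red to $s_2$, and the rest. Then \emph{every edge inside a side forms a monochromatic triangle with a vertex of $S$}.

\begin{lemma}\label{lem:K7}
Let $A$ be a $K_7$ in $G$ without two disjoint monochromatic triangles. Then there is a $5$-set $Q\subseteq A$ such that $A\cup\{v\}$ contains two disjoint monochromatic triangles for every $v\in N(Q)\setminus A$.
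\end{lemma}

\begin{proof}
It suffices to find $Q$ such that (a) $Q$ is not the union of a red clique and a blue clique, and (b) $A\setminus e$ contains a monochromatic triangle for every pair $e\subseteq Q$. Indeed, by (a) each $v\in N(Q)$ forms a monochromatic triangle with some pair $e\subseteq Q$.

Suppose that $A$ contains a bad $K_5$, and let this be $Q$. Then (a) holds. If (b) fails for $e$, then $S:=Q\setminus e$ extends to a bad $K_5$ both by $e$ and by $A\setminus Q$. In the notation above, $A\setminus S$ therefore consists of a pair that is red to $s_2$ and blue to $s_1,s_3$, and a pair that is red to $s_3$ and blue to $s_1,s_2$. Whatever their colours, these pairs form monochromatic triangles with distinct vertices of $S$, a contradiction.

Now suppose that $A$ contains no bad $K_5$, so that (b) always holds. By a theorem of F\"oldes and Hammer~\cite{FH}, a graph with no induced $2K_2$, $C_4$ or $C_5$ splits into a clique and an independent set. So if no $Q$ satisfies (a), then $A$ splits into a red clique $K$ and a blue clique $K'$, say with $|K|\ge4$. As there are no two disjoint monochromatic triangles, $|K|=5$ and each vertex of $K'$ has at most one red edge to $K$. But then $K'$ forms a blue triangle with a vertex of $K$, and the rest of $K$ contains a red triangle.
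\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Put $d:=n-\delta$. By Theorem~\ref{thm:BFT}(ii), and after deleting a vertex if necessary, it suffices to find $m$ disjoint monochromatic triangles in a $d$-dense graph on $n=2m+4d$ vertices, where $d\le m<2d$. Suppose that there are none. We use repeatedly that a $K_8$ contains two disjoint monochromatic triangles (Theorem~\ref{thm:moon}).

\smallskip
\noindent\textbf{Case 1: $m\ge 2d-4$.}
As in~\cite{BFT}, we start from the Hajnal--Szemer\'edi theorem~\cite{HS}. It partitions $G$ into $d$ cliques, each of order $6$, $7$ or $8$. Taking one triangle from each $K_6$ and two from each $K_8$, we obtain a disjoint family of $t$ monochromatic triangles and $k$ copies of $K_7$ with $2t+3k\ge n-4d=2m$. Choose a family with this property and with $k$ minimal. Since $t+k<m$, we have $k\ge2$ and $t\le m-3$.

Let $A,A'$ be two of its copies of $K_7$. By minimality Lemma~\ref{lem:K7} applies to both. It gives sets $N,N'$ of at least $n-5d-2$ vertices $v$ each, for $A$ and $A'$ respectively. Every $v\in N$ lies in a triangle of the family. Otherwise we could replace $A$ by two triangles, or replace $A$ and the $K_7$ containing $v$ by three. The same holds for $N'$.

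No triangle $T$ of the family contains distinct $v\in N$ and $v'\in N'$, or we could replace $T,A,A'$ by four triangles. Hence $|T\cap N|+|T\cap N'|\le3$. Summing gives $2(n-5d-2)\le 3(m-3)$, that is, $m\le 2d-5$, a contradiction.

\smallskip
\noindent\textbf{Case 2: $m\le 2d-4$.}
Let $t<m$ be the largest number of disjoint monochromatic triangles. Then
\begin{equation}\label{eq:three}
n\ge t+5d+1,\qquad n\ge 2t+4d+2,\qquad n\ge 3t+2d+7.
\end{equation}
Choose $t$ such triangles, and a partition of the set $U$ of uncovered vertices into cliques $S_1,S_2,\dots$, so that $(|S_1|,|S_2|,\dots)$ is lexicographically largest. (A similar choice is made in~\cite{ABHP}.) We have $5\ge|S_1|\ge|S_2|\ge\cdots$. Each vertex has a non-neighbour in every earlier clique, so there are at most $d$ cliques. As $|U|\ge 2d+7$, two of them have the same order $j\ge3$. Take $j$ largest, and let $S,S'$ be two cliques of that order.

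By maximality, $N(S)$ contains at most $|S_i|-j$ vertices of each larger clique $S_i$, and no other vertex of $U$. So $|N(S)\cap U|$ is at most $0,1,3$ for $j=5,4,3$ respectively, and likewise for $S'$. For each chosen triangle $T$, put $c(T):=|T\cap N(S)|+|T\cap N(S')|$.

If $j=5$, then $c(T)\le2$. Otherwise $T\cup S\cup S'$ contains a $K_8$ or two disjoint copies of $K_6$, and $t$ is not maximal. Hence $2(n-5d)\le2t$.

If $j=4$, then $c(T)\le4$. Otherwise, say, $T=xyz\subseteq N(S)$ and $x,y\in N(S')$. Replacing $T$ by a monochromatic triangle in $S'\cup\{x,y\}$ leaves the larger clique $S\cup\{z\}$ uncovered. Hence $2(n-4d)\le4t+2$.

If $j=3$, then $c(T)\le5$. Otherwise we replace $T$ by another monochromatic triangle in $S'\cup T$, and add a released vertex of $T$ to $S$. Hence $2(n-3d)\le5t+6$.

Each conclusion contradicts~\eqref{eq:three}; for $j=3$, add its last two inequalities.
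\end{proof}

\section{Fractional tilings}\label{sec:frac}

A \emph{fractional red tiling} gives non-negative weights to the red triangles so that the total weight at each vertex is at most $1$. A \emph{red cover} is a function $f:V(G)\to[0,1]$ with $f(T)\ge1$ for every red triangle $T$. Linear programming duality has been applied to tilings before, for example in~\cite{HHP}. Here we play the covers of the two colours against each other.

Let $G$ be $d$-dense on $n$ vertices. Fix optimal fractional red and blue tilings, of total weights $r$ and $b$, and red and blue covers $f$ and $g$ of totals $r$ and $b$. Put $w:=f+g$. Triangles of positive weight in these tilings are \emph{support triangles}. By complementary slackness, $f(T)=1$ for every red support triangle $T$, and every vertex with $f>0$ receives red weight exactly $1$. In particular at most $3r$ vertices have $f>0$. The same holds for blue.

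Let $Z:=\{f=g=0\}$, $P_R:=\{f>0=g\}$ and $P_B:=\{g>0=f\}$. A support triangle is \emph{pure} if it is red and lies in $P_R$, or is blue and lies in $P_B$. For $r\ge b$, define
$$F_d(r,b)=F_d(b,r):=\max\{3r+2b+d,\ 3r+b+2d,\ 2r+2b+3d,\ 2r+b+4d,\ r+b+5d\}.$$
Note that $F_d(m,m)=\max\{5m+d,\,4m+3d,\,2m+5d\}$.

\begin{theorem}\label{thm:frac}
We have $n\le F_d(r,b)+1$.
\end{theorem}

The proof needs three lemmas.

\begin{lemma}\label{lem:two}
If $A,A'\subseteq V(G)$ are disjoint, $|A|>(i-1)d$, $|A'|>(j-1)d$ and $|A|+|A'|>(i+j)d$, then some clique has $i$ vertices in $A$ and $j$ in $A'$.
\end{lemma}

\begin{proof}
If $ij=0$, choose greedily. Otherwise, by symmetry, $|A'|>jd$. Pick $v\in A$ and apply induction in $N(v)$ with $(i-1,j)$.
\end{proof}

Let $S$ be a triangle that is not monochromatic. A pair $(f',g')$ of $[0,1]$-valued functions is \emph{$S$-feasible} if $f'(e)\ge1$ for each vertex or edge $e$ in $N(S)$ that extends to a red triangle using vertices of $S$, and likewise for $g'$ and blue. For $0<t<1/2$, define the \emph{rounding} $f'_t$ to be $0$ where $f'<t$, $1$ where $f'>1-t$, and $1/2$ elsewhere. Rounding preserves feasibility, and the average of $f'_t$ over $t$ is $f'$.

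\begin{lemma}\label{lem:sides}
Let $(f',g')$ be $S$-feasible, with totals $r'$ and $b'$. Then
$$n\le r'+b'+3d+\max\{r'+b',\,r'+d,\,b'+d,\,2d\}.$$
\end{lemma}

\begin{proof}
By rounding, we may assume that all values lie in $\{0,\frac12,1\}$. For a side $X$ of $S$, let $O_X,R_X,B_X$ consist of its vertices with $(f',g')=(0,0),(\frac12,0),(0,\frac12)$ respectively. Put $e(X):=|O_X|+(|R_X|+|B_X|)/2$. All other vertices of $N(S)$ have $f'+g'\ge1$. So, if $X,X'$ are the two sides,
\begin{equation}\label{eq:sides}
n-3d\le|N(S)|\le f'(N(S))+g'(N(S))+e(X)+e(X').
\end{equation}
By feasibility, no edge joins $O_X$ to $O_X\cup R_X\cup B_X$, or $R_X$ to $B_X$. If $O_X\ne\emptyset$, then $|O_X|+|R_X|+|B_X|\le d$. If $R_X$ and $B_X$ are both non-empty, then each has size at most $d$. In the remaining case, $e(X)\le\max\{f'(X),g'(X)\}$. Thus $e(X)\le\max\{f'(X),g'(X),d\}$ always, and the lemma follows.
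\end{proof}

\begin{lemma}\label{lem:pure}
\begin{enumerate}[label=(\roman*)]
\item There are at least three non-edges between a pure red and a pure blue triangle.
\item Let $S\subseteq Z$ be a red edge with $N(S)\cap Z=\emptyset$, and let $p$ be the total weight of the pure red triangles in $N(S)$. Each blue support triangle has at most two vertices in $N_B:=\{v\in N(S):f(v)<1,\ g(v)>0\}$, and $|N(S)|\le 2r+2b+p$. Moreover, every $x\in N(S)$ with $f(x)=0$ and $g(x)<1$ has a non-neighbour in each pure red triangle in $N(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A vertex of the blue triangle sends at most one red edge to the red triangle, since two would give a red triangle with $f<1$. The same holds with the colours swapped. So at most six of the nine pairs are edges.

(ii) Each vertex of $N_B$ has a blue edge to $S$, because $f<1$. If a blue support triangle lay in $N_B$, then two of its vertices would form a blue triangle with a vertex of $S$, and this triangle would have $g<1$. So $|N_B|\le2b$. The other vertices of $N(S)$ have $f=1$ or lie in $P_R$. A red support triangle consisting of three such vertices is pure, so there are at most $2r+p$ of them. Finally, if $x$ were adjacent to all of a pure red $T\subseteq N(S)$, then $T$ would be the only monochromatic triangle in $S\cup T\cup\{x\}$, contrary to Fact~\ref{fact}(i).
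\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We use induction on $n$. Suppose that $n>F_d(r,b)+1$. By Lemma~\ref{lem:sides}, $Z$ contains no triangle.

Suppose that $Z$ contains an edge $S$, say a red one. If some $x\in N(S)$ has $f(x)=0$ and $g(x)<1$, then Lemma~\ref{lem:pure}(ii) gives $p\le d$, so $n\le 2r+2b+3d$. Otherwise each vertex of $N(S)$ has $f>0$ or $g=1$, so $n\le3r+b+2d$. Both are impossible. Hence $Z$ is independent and $|Z|\le d$.

There is a pure blue triangle, for otherwise $|P_B|\le2b$ and $n\le 3r+2b+d$. By Lemma~\ref{lem:pure}(i), the pure red triangles then have total weight at most $d$. So $|P_R|\le2r+d$ and $n\le 2r+3b+2d$. It follows that $b>d+1$, and by symmetry $r>d+1$.

When both arguments are at least $d$, the function $F_d$ has slope at least $2$ in each. So if $w(v)\ge1/2$ for some $v$, induction applied to $G-v$ gives
$$n-1\le F_d(r-f(v),b-g(v))+1\le F_d(r,b),$$
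a contradiction. Thus $w<1/2$ everywhere. Consequently no red triangle meets $P_B$ and no blue triangle meets $P_R$.

However, $|P_B|\ge n-3r-d>2b>2d$, similarly $|P_R|>2d$, and $|P_R|+|P_B|\ge2n-3r-3b-2d>6d$. By Lemma~\ref{lem:two} there is a $K_6$ with three vertices in each set. This contradicts Fact~\ref{fact}(ii).
\end{proof}

The next lemma is a standard way to return to ordinary tilings.

\begin{lemma}\label{lem:reg}
Let $\eps>0$ and let $n$ be large. Every $n$-vertex graph $G$ has a spanning subgraph $G'$ in which each vertex has lost at most $\eps n$ edges, with the following property. If $G'$ has a fractional tiling of weight $x$ in some colour, then $G$ has at least $x-\eps n$ disjoint triangles of that colour.
\end{lemma}

\begin{proof}
Take $\eps'\ll\gamma\ll\eps$ and apply the degree form of the two-colour regularity lemma (see~\cite{KS}). We obtain $G'$, an exceptional set of at most $\eps'n$ vertices, and boundedly many independent clusters of equal size $L$. Between two clusters, each colour of $G'$ is either empty or $\eps'$-regular with density at least $\gamma$. Triangles meeting the exceptional set have total weight at most $\eps'n$. For each triple of clusters whose triangles have total weight $a$, choose $\lfloor(1-\gamma)a\rfloor$ disjoint triangles greedily. Regularity allows this, because at least $\gamma L$ vertices of each cluster always remain unused.
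\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We shall prove the following.

\begin{proposition}\label{prop}
If $d$ is sufficiently large and $d\le m\le2d$, then every $d$-dense graph on $4m+3d-1$ vertices contains a monochromatic $mK_3$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d:=n-\delta$. The value in the theorem is the largest $m$ with $n\ge F_d(m,m)-1$. By Theorem~\ref{thm:BFT}(i) we may assume that $d>n/66$, so $d$ is large. If $d\le m\le 2d$, apply Proposition~\ref{prop}.

If $m<d$, add $d-m$ vertices joined in red to all of $G$, and $d-m$ vertices joined in blue to all of $G$. Edges inside the second set are blue, and the other edges between new vertices are red. The new graph is $d$-dense and has at least $7d-1$ vertices, so it contains a monochromatic $dK_3$. At most $d-m$ of these triangles contain new vertices.

If $m>2d$, we show by induction on $m$ that $5m+d-1$ vertices suffice in a $d$-dense graph. If there is a bowtie, delete it and apply induction. If all monochromatic triangles have the same colour, Theorem~\ref{thm:mixed} gives $\lfloor(n-2d)/3\rfloor\ge m$ of them. One of these cases must occur. Indeed, a red and a blue triangle have more than $5d$ common neighbours, and these contain a monochromatic triangle, so Fact~\ref{fact}(ii) gives a bowtie.
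\end{proof}

Besides the results above, we need two known theorems.

\begin{theorem}[Treglown~\cite{Treglown}]\label{thm:deg}
Let $\gamma>0$ and let $N$ be a sufficiently large multiple of $3$. An $N$-vertex graph whose degrees $d_1\le\dots\le d_N$ satisfy $d_i\ge N/3+i+\gamma N$ for all $i\le N/3$ has a perfect $K_3$-tiling.
\end{theorem}

\begin{theorem}[Gy\'arf\'as and S\'ark\"ozy~\cite{GS}]\label{thm:GS}
If $m_1\ge m_2$ and $m_1\ge d$, then every $d$-dense graph on $2m_1+m_2-1$ vertices has a red matching of size $m_1$ or a blue matching of size $m_2$.
\end{theorem}

Suppose that $d\le m$ and that a $d$-dense graph $X$ has red and blue matching numbers $\rho,\beta<m$. Add $m-1-\rho$ vertices joined in red to everything, and apply Theorem~\ref{thm:GS} with $m_1=m$ and $m_2=\beta+1$. This gives
\begin{equation}\label{eq:GS}
\rho+\beta\ge|X|-m.
\end{equation}

\subsection{Conventions}
Suppose that Proposition~\ref{prop} fails for a sequence of graphs $G$ with $n=4m+3d-1\to\infty$. We pass to subsequences freely, and assume that $m/d\to\mu\in[1,2]$. Write $x\lesssim y$ for $x\le y+o(n)$, and $x\approx y$ for $x-y=o(n)$. \emph{Almost all} means all but $o(n)$, and \emph{linearly many} means at least $cn$ for a fixed $c>0$. All error terms are uniform over the vertices concerned.

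Lemma~\ref{lem:reg} gives a $(d+o(n))$-dense spanning subgraph $G'$ with $r,b\lesssim m$, where the notation of Section~\ref{sec:frac} now refers to $G'$. By Theorem~\ref{thm:frac}, $r\approx b\approx m$. In the structural arguments adjacency refers to $G'$. We may \emph{discard} $o(n)$ vertices from $G'$; they remain in $G$ and are treated at the end. We use two simple observations.
\begin{itemize}
\item Given boundedly many functions on $V(G')$, we can choose $\eta=o(1)$, tending to zero as slowly as we wish, and discard so that none of them takes a value in $(\eta,10\eta]$. This follows from the pigeonhole principle applied to many disjoint such intervals.
\item Suppose that each vertex of a set $I$ has $\approx d$ non-neighbours in $I$, for example because $I$ is independent and $|I|\approx d$. Then each vertex of $I$ is adjacent to almost all vertices outside $I$. After discarding, which we always do in this situation, each vertex outside $I$ is adjacent to almost all of $I$.
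\end{itemize}

\subsection{The case $\mu>1$}

\begin{lemma}\label{lem:stab}
Up to swapping the colours, and after passing to a $(d+o(n))$-dense subgraph of $G'$ on almost all vertices, one of the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item The vertices split into $R,B,V_1,V_2,V_3$, where $|R|\approx|B|\approx2m$ and each $V_i$ is independent of size $\approx d$. Every red triangle has at least two vertices in $R$, and every blue triangle has at least two in $B$.
\item We have $m\approx2d$, and there are disjoint sets $Y,B$ with $|Y|\approx6d$ and $|B|\approx4d$. All edges inside $B$ are blue, and each vertex of $B$ has $\gtrsim4d$ blue neighbours in $Y$. In the red graph on $Y$ all degrees are $\gtrsim4d$ and, for some fixed $c>0$, at most $2d-cn$ of them are below $4d+cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost all vertices have $w\le\frac12+o(1)$. Otherwise, for a small fixed $c$, we could delete $cn$ vertices with $w\ge\frac12+c$. As $\mu>1$, Theorem~\ref{thm:frac} would give $n-cn\lesssim4m+3d-(1+2c)cn$, which is false.

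Choose $\eta=o(1)$ and discard so that $w\le\frac12+\eta$ everywhere and none of $f,g,|f-\frac12|,|g-\frac12|$ takes a value in $(\eta,10\eta]$. Let
$$P:=\{f\le\eta\},\quad Q:=\{g\le\eta\},\quad R:=\{f\ge\tfrac12-\eta\},\quad B:=\{g\ge\tfrac12-\eta\},$$
and redefine $Z:=P\cap Q$. Then $R\subseteq Q$, $B\subseteq P$ and $|R|,|B|\lesssim2m$. Moreover,
\begin{equation}\label{eq:tame}
\begin{gathered}
\text{a red triangle meeting $P$ has its other two vertices in $R$;}\\
\text{a blue triangle meeting $Q$ has its other two vertices in $B$.}
\end{gathered}
\end{equation}
Call a red support triangle \emph{full} if it avoids $P$ and the discarded vertices. It then has at most one vertex in $R$. Let $x$ be the weight of the red support triangles meeting $P$. Counting the vertices outside $P$, and those in $R$, gives
\begin{equation}\label{eq:count}
|P|\approx n-3m+x\approx m+3d+x,\qquad |R|\lesssim m+x.
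\end{equation}
The analogous statements hold for blue. Put $P':=P\setminus B$ and $Q':=Q\setminus R$. Then $|P'|\gtrsim3d+|R|-|B|$ and $|Q'|\gtrsim3d+|B|-|R|$. We may assume that $|B|\ge|R|$, so $|Q'|\gtrsim3d$.

\smallskip
\noindent\textbf{Case 1: $Z$ contains an edge.}
We claim that there is no $K_4$ $zz'uu'$ outside $R\cup B$ with $z,z'\in Z$ and $u\in Q'$. By~\eqref{eq:count} we could extend it by a vertex $v\in P$. As $n-|B|\gtrsim2m+3d$, we could then extend it by a vertex $v'\notin B$. This $K_6$ has at most one vertex in each of $R$ and $B$. By~\eqref{eq:tame} its only possible red triangle is $uu'v'$, and its only possible blue triangle is $u'vv'$. These share an edge, contradicting Fact~\ref{fact}(i).

Hence $\lesssim3d$ vertices lie outside $R\cup B$, and $|R|\approx|B|\approx2m$. By~\eqref{eq:count} and its blue analogue, almost all other vertices lie in $Z$; discard the rest. Now $|Z|\approx3d$ and $Z$ is $K_4$-free. Take a triangle in $Z$. The common neighbourhoods in $Z$ of its three edges are disjoint independent sets of size $\approx d$. With~\eqref{eq:tame}, this gives (S1).

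\smallskip
\noindent\textbf{Case 2: $Z$ is independent.}
Then $|Z|\lesssim d$. Suppose that $|P'|\ge d+cn$ for a fixed $c>0$. Since $|P'\cup Q'|\gtrsim5d$, Lemma~\ref{lem:two} gives a $K_4$ with two vertices in $P'$ and two in $Q'\setminus Z$. Its common neighbourhood contains linearly many vertices of each of $P$ and $Q$, and $\gtrsim2m+d$ vertices of $P\cup Q$. By Lemma~\ref{lem:two} again, it contains an edge with one end in $P$ and the other in $Q$. The resulting $K_6$ splits into a triple in $P$ and a triple in $Q$, and has at most one vertex in each of $R$ and $B$. So~\eqref{eq:tame} contradicts Fact~\ref{fact}(ii).

Thus $d\gtrsim|P'|\approx(3d-m)+x+(2m-|B|)$. This forces $m\approx2d$, $x\approx0$, $|B|\approx4d$ and $|P'|\approx d$. By the blue analogue of~\eqref{eq:count}, almost all vertices outside $B$ lie in $Q$; discard the others. The vertices now split into $Z$, $B$ and $Y:=V(G')\setminus P$, where $|Z|\approx d$ and $|Y|\approx6d$. Every blue triangle has at least two vertices in $B$. The full triangles lie in $Y$ and have total weight $\approx2d$.

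Every edge $zy$ with $z\in Z$ and $y\in B$ is red. Indeed, suppose that it is blue. No vertex of $Y$ is blue to both ends, and by~\eqref{eq:tame} each end is red to at most one vertex of a full triangle. So every full triangle contains a non-neighbour of $z$ or $y$. But there are only $\lesssim d$ of these in $Y$. Using~\eqref{eq:tame}, it follows that all edges inside $B$ are blue, and that no vertex of $Y$ is red to both ends of an edge between $Z$ and $B$.

Put $Y_0:=Y\setminus R$, so $|Y_0|\gtrsim4d$ by~\eqref{eq:count}. We make three observations.
\begin{enumerate}[label=(\alph*)]
\item \emph{The red neighbourhood in $Y_0$ of any $u\in Z\cup B$ is independent.} An edge $vv'$ inside it is blue by~\eqref{eq:tame}. Take a common neighbour $u'$ of $u,v,v'$ in the other of the two sets $Z,B$. Then $u'vv'$ is a blue triangle, which is impossible.
\item \emph{The set $A$ of vertices in $Y_0$ that are red to more than half of $Z$ is independent, and every blue edge $vv'$ in $Y_0$ has an end in $A$.} Independence follows from (a). A common neighbour of $v,v'$ in $B$ is red to one of them, say $v'$. Then $v'$ is blue to almost all of $Z$, and so $v$ is red to almost all of $Z$.
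\item \emph{The blue neighbourhood in $Y_0$ of any $v\in A$ is independent.} Given an edge $v'v''$ inside it, take a red neighbour $z\in Z$ of $v$ and a vertex $y\in B$ adjacent to $v,v',v'',z$. Then $yv$ is blue, so $yv'$ and $yv''$ are red, contrary to (a).
\end{enumerate}
Consider a red edge in $Y_0$. A vertex of $Y_0$ that is not red to both ends is a non-neighbour of an end, or lies in one further independent set. This set is $A$ if neither end is in $A$, and otherwise it is the blue neighbourhood of the end in $A$. So the edge lies in a red triangle in $Y_0$, and its $f$-weight exceeds $\frac12+10\eta$. Hence no full triangle meets $R$. As $x\approx0$, we have $|R|=o(n)$, and we discard $R$.

By (a)--(c), all assertions of (S2) hold except perhaps the last one. If that fails, then $\gtrsim2d$ vertices of $Y$ have $\approx d$ blue neighbours in $Y$. Let $V_3$ consist of those outside $A$, so $|V_3|\gtrsim d$. By (b), $|A|\approx d$ and each vertex of $V_3$ is blue to almost all of $A$. By (c), $V_3$ is independent. Delete the $o(n^2)$ red edges between $A$ and $V_3$, and discard the vertices that lose too many edges. Then (S1) holds for the sets $Y\setminus(A\cup V_3),B,Z,A,V_3$.
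\end{proof}

In both configurations we use the exact degree condition of $G$ to find a few triangles that are economical with the scarce vertices, and then tile the rest.

\begin{lemma}
If (S2) holds, then $G$ contains a monochromatic $mK_3$.
\end{lemma}

\begin{proof}
Let $d+s$ be the number of vertices of $G$ outside $Y\cup B$. Then $s=o(n)$ and $s\ge5m-1-|Y|-|B|$, since $m\le2d$. If $s>0$, these vertices span a matching of size $s$ in $G$. Extend its edges greedily to disjoint copies of $K_6$, each using one vertex of $B$ and three of $Y$. Each $K_6$ contains a monochromatic triangle other than its triple in $Y$. We obtain $t_R$ red triangles with at most two vertices in $Y$, and $t_B$ blue triangles with at most one vertex in $B$, where $t_R+t_B\ge s$. So $|Y|+t_R\ge3m$ or $|B|+t_B\ge2m$.

In the first case, Theorem~\ref{thm:deg} tiles all but at most two of the unused vertices of $Y$ with red triangles. This gives at least $t_R+\lfloor(|Y|-2t_R)/3\rfloor\ge m$ red triangles.

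In the second case, note that each vertex of $B$ fails to be blue to $\lesssim2d$ vertices of $Y$. So every edge of $G'[B]$ has $\gtrsim2d$ common blue neighbours in $Y$. Among four $2d$-subsets of a $6d$-set, two share at least $d/3$ elements. Hence every $K_4$ in $G'[B]$ has an edge with $\gtrsim7d/3$ common blue neighbours in $Y$. In the unused part of $B$, choose $\lfloor d/10\rfloor$ disjoint edges of this kind. By Fact~\ref{fact}(iii), they extend to a matching that misses at most one vertex of that part. Complete its $\approx2d$ edges greedily to blue triangles, taking the special edges last. This gives at least $t_B+\lfloor(|B|-t_B)/2\rfloor\ge m$ blue triangles.
\end{proof}

\begin{lemma}
If (S1) holds, then $G$ contains a monochromatic $mK_3$.
\end{lemma}

\begin{proof}
A \emph{transversal} is a $K_5$ in $G'$ with one vertex in each of the five sets. It is bad. Every edge of $G'$ between two of the sets lies in a transversal. Any two transversals are linked by a sequence of transversals, changing one vertex at a time; here we use that any two vertices of $R$ have linearly many common neighbours in $B$. So the five sets are joined according to one fixed bad $K_5$, which we call the \emph{pattern}.

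By symmetry, $R$ is blue to $B$ and $V_1$ and red to $V_2$ and $V_3$, while $B$ is blue to $V_2$. The edges of $G'[R]$ are red, since a blue one would form a blue triangle with a vertex of $V_1$. Similarly, the edges of $G'[B]$ are blue.

Call a triangle of $G$ \emph{cheap} if it is red with at most one vertex in $R$, or blue with at most one vertex in $B$. Let $E$ be the set of discarded vertices. Choose $h=o(n)$ with $h\to\infty$ so that $|E|$ and all $o(n)$ terms so far are $o(h)$. Let $E_0$ consist of those $v\in E$ that form monochromatic, hence cheap, triangles with $h$ disjoint edges of $G'$ joining different sets.

Let $v\in E\setminus E_0$. After we remove at most $2h$ of its neighbours, $v$ forms no monochromatic triangle with any such edge. So the remaining neighbours contain no transversal. By Lemma~\ref{lem:two} they do contain an edge of $G'$ between $R$ and $B$. Hence $v$ has $o(n)$ neighbours in some $V_i$, and so it is adjacent to almost all vertices outside $V_i$. Each remaining neighbour outside $V_i$ then lies in a bad $K_5$ consisting of $v$ and one vertex from each of the other four sets. Thus almost all edges at $v$ follow the pattern of $V_i$. Add $v$ to $V_i$, and call the enlarged sets $V_i^+$.

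If $|V_i^+|>d$, take a matching of size $|V_i^+|-d$ in $G[V_i^+]$. By the pattern, each of its edges lies in linearly many cheap triangles. Greedily choose disjoint cheap triangles, one for each of these edges and one for each vertex of $E_0$. Say that $t_R$ are red and $t_B$ are blue. Then
$$t_R+t_B\ge n-3d-|R|-|B|=4m-1-|R|-|B|.$$

Suppose that $|B|+t_B\ge2m$. Match all but at most one of the unused vertices of $B$ in $G'$. Each matching edge has $\gtrsim2m-d$ common blue neighbours in $R\cup V_2$. As $\mu>1$, we can complete these $\approx m$ edges greedily and obtain a blue $mK_3$.

So $t_B\le2m-1-|B|$, and therefore $|R|+t_R\ge2m$. Put $Y:=R\cup V_2^+\cup V_3^+$. The triangles chosen for $E_0$ and $V_1^+$ have at most two vertices in $Y$. There are at least $n-d-|B|-|Y|\ge5m-1-|B|-|Y|$ of them, so at least $3m-|Y|$ are red. Let $R'$ and $V'$ be the parts of $R$ and $V_2^+\cup V_3^+$ not covered by the red cheap triangles, and put $m':=m-t_R$. We have shown that
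$$|R'|\ge2m'\qquad\text{and}\qquad|R'|+|V'|\ge3m'.$$
Let $t:=\max\{0,m'-|V'|\}$, which is $o(n)$ because $m\le2d$. In $G'[R']$, choose $t$ disjoint triangles and then a matching of size $m'-t$ on the other vertices. Each matching edge forms a red triangle with almost all vertices of $V'$, and each vertex of $V'$ does so with almost all matching edges. Hall's theorem now completes a red $mK_3$.
\end{proof}

\subsection{The case $\mu=1$}
Now $n\approx7d$ and $r\approx b\approx m\approx d$. Several near-extremal configurations meet at this point, and we treat them together.

\medskip
\noindent\textbf{Step 1: a triangle of small weight.}

\begin{claim}
$G'$ contains a triangle $S$ with $w(S)=o(1)$.
\end{claim}

\begin{proof}
Suppose that every triangle has weight at least $\alpha$, for a fixed $\alpha>0$. Then $Z=\{f=g=0\}$ is triangle-free.

Assume first that $Z$ is independent. The bound $n\le|Z|+3r+3b$ is then tight up to $o(n)$. So the pure triangles of each colour have weight $\approx d$, and $|P_R|\approx|P_B|\approx3d$. By Lemma~\ref{lem:pure}(i), there are at least $3d^2-o(n^2)$ non-edges between $P_R$ and $P_B$. Hence each of these sets spans only $o(n^2)$ non-edges, and there are $6d^2+o(n^2)$ edges between them.

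Any linearly many vertices of $P_R$ therefore contain a $K_6$, and so a red triangle. As $f(P_R)\approx|P_R|/3$, it follows that $f=\frac13+o(1)$ on almost all of $P_R$. A vertex of $P_B$ then has only $o(n)$ red neighbours in $P_R$, since otherwise it lies in a red triangle with $f<1$. Symmetrically, there are only $o(n^2)$ blue edges between the two sets, a contradiction.

So $Z$ contains an edge $S$, say a red one. As $|N(S)|\gtrsim5d$, Lemma~\ref{lem:pure}(ii) gives $p\approx d$. The pure red triangles in $N(S)$ therefore cover a set $Y$ of size $\approx3d$. There are $\gtrsim2d$ vertices in $N(S)$ with $f=0$. They lie in $N_B$, and $|N_B|$ is at most $2b$ minus the number of its vertices with $g=1$. So $B:=\{x\in N(S):f(x)=0,\ g(x)<1\}$ has size $\approx2d$.

Fix $x\in B$. It has a non-neighbour in each of the pure triangles, and so exactly one in all but $o(n)$ of them by weight. The vertices of $Y\cap N(x)$ lie in the two sides of the triangle $S\cup\{x\}$. An edge of $Y$ inside a side must be red, with $f$-weight at least $1$. Two vertices of a pure triangle thus lie in different sides, and each side contains $\approx d$ vertices of $Y$.

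Let $v\in Y$ minimise $f$, so $f(v)\ge\alpha$. All vertices of $Y$ have $f\le1-2f(v)$. Hence, for each $x\in B\cap N(v)$, the vertex $v$ has no neighbour in $Y$ within its own side. Such an $x$ exists, so $Y_1:=Y\setminus N(v)$ has size $\approx d$, and $v$ is adjacent to almost all $x\in B$. For these $x$, the sides meet $Y$ in $Y_1$ and $Y_2\cap N(x)$, up to $o(n)$ vertices, where $Y_2:=Y\setminus Y_1$.

There are therefore $2d^2+o(n^2)$ non-edges between $B$ and $Y_2$. So almost every vertex of $Y_2$ has $\approx d$ non-neighbours and $\approx d$ neighbours in $B$, and $Y_2$ spans $o(n^2)$ non-edges. The vertices of $Y$ with $f<\frac12$ in a given side are independent. Thus almost every $x\in B$ has only $o(n)$ such neighbours in $Y_2$. By double counting, $f\ge\frac12$ on almost all of $Y_2$. Then $f(Y)\gtrsim d+\alpha d$, a contradiction.
\end{proof}

\noindent\textbf{Step 2: five classes.}
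Let $\tilde f:=\min\{1,f/(1-w(S))\}$ and define $\tilde g$ similarly. This pair is $S$-feasible. By Lemma~\ref{lem:sides}, every rounding $\tilde f_t$ has total $\gtrsim d$, while the average total is $\lesssim d$. So the totals of $\tilde f_t$ and $\tilde g_t$ are $\approx d$ for all $t$ outside a set of measure $o(1)$.

Choose $\eta\to0$ slowly, and discard so that none of $f,g,1-f,1-g$ takes a value in $(\eta,10\eta]$. Round at a suitable $t\in(2\eta,3\eta)$. This sends the values at most $\eta$ to $0$, those at least $1-\eta$ to $1$, and the others to $\frac12$. From now on $f$, $g$ and $w=f+g$ refer to the rounded functions. Both totals are $\approx d$, and
\begin{equation}\label{eq:star}
\begin{gathered}
\text{a red triangle containing a vertex with $f=0$ has $f$-weight at least $1$;}\\
\text{the same holds for blue and $g$.}
\end{gathered}
\end{equation}

Call a vertex \emph{null} if $w=0$, \emph{red-heavy} if $f=1$, and \emph{blue-heavy} if $g=1$. For any null triangle $S$, the pair $(f,g)$ is $S$-feasible and~\eqref{eq:sides} is tight up to $o(n)$. Hence almost all vertices have $w\le1$, and we discard the others. Also, $\approx3d$ vertices lie outside $N(S)$, and almost all of them are null. Finally, $e(X)\approx d$ for both sides $X$. By the proof of Lemma~\ref{lem:sides}, each side has a \emph{base} of one of the following types.
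\begin{itemize}
\item[(O)] The independent set $O_X$, of size $\approx d$.
\item[(RB)] The set $R_X\cup B_X$, where $|R_X|\approx|B_X|\approx d$ and no edge joins the two parts.
\item[(R)] The set $R_X$, of size $\approx2d$.
\item[(B)] The set $B_X$, of size $\approx2d$.
\end{itemize}
A side containing a null vertex has type (O). Every other type of base has weight $\approx d$.

There are three disjoint independent null sets of size $\approx d$. If the null vertices span no $K_4$, take the null common neighbourhoods of the three edges of a null triangle. Otherwise some null triangle has a side of type (O), so there are $\gtrsim4d$ null vertices. Then every null triangle has such a side. Choose three such bases in turn, each time using a null triangle that contains a vertex from each base already chosen.

Let $S$ be a triangle with a vertex in each of these three sets. Our five \emph{classes} are the three sets, each being its own base of type (O), and the sets of non-heavy vertices in the two sides of $S$. After discarding, every vertex is heavy or lies in a class. Each class equals its base, except that a class of type (RB) may also contain vertices with $f=g=\frac12$. If neither side has type (O), then the bases carry almost all the weight. The two types are then (RB),(RB) or (R),(B), and we discard everything outside the bases.

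Call an edge $xy$ \emph{light} if $f(x)+f(y)<1$ and $g(x)+g(y)<1$. By the description above, each vertex in either of the last two classes sends linearly many light edges to the other. Hence every light edge between any two classes lies in a $K_5$ that meets all five classes and has only light edges. This $K_5$ is bad by~\eqref{eq:star}. Changing one vertex at a time, we can replace its vertices in the first three classes by $S$. We may therefore label the classes $C_i$, $i\in\mathbb Z_5$, so that they follow a \emph{pattern}: a light edge between $C_i$ and $C_j$ is red exactly when $j=i\pm1$. In particular, this applies to all edges between a class of type (O) and another class.

If only $o(n)$ vertices are red-heavy, discard them. Otherwise at least four classes have type (O), and none has type (R). A red-heavy vertex $v$ has $\gtrsim d$ neighbours in each base, and $\approx2d$ in a base of type (RB). By~\eqref{eq:star} it cannot have linearly many blue neighbours in the bases of both $C_i$ and $C_{i+2}$. So $v$ has a \emph{centre} $j$, such that it sends only $o(n)$ blue edges to the bases of $C_{j-1},C_j,C_{j+1}$.

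Suppose that $\approx d$ red-heavy vertices have the same centre $j$ and send only $o(n)$ red edges each to the bases of $C_{j\pm2}$. In that case we \emph{absorb} them into $C_j$, leaving its base and type unchanged, and discard the other red-heavy vertices. We treat blue in the same way. Let $H$ be the set of heavy vertices that remain outside the classes.

A class that is not independent has weight $\gtrsim d$. So at least three classes are independent null sets. Call three such classes $V_1,V_2,V_3$, and the other two classes $X_2,X_3$. Every vertex in a class is joined, in the colour given by the pattern, to almost all of each other $V_i$. For $X\in\{X_2,X_3\}$,
\begin{equation}\label{eq:match}
|X|\approx w(X)+d,\quad\text{and $G'[X]$ has red and blue matchings of sizes $\gtrsim f(X)$ and $\gtrsim g(X)$.}
\end{equation}
Indeed, by~\eqref{eq:star} the edges inside $R_X$ are red, as are those from $R_X$ to vertices with $f=g=\frac12$. Match the latter vertices into $R_X$, and apply Fact~\ref{fact}(iii) to the rest of $R_X$. Absorbed red-heavy vertices can be matched greedily into the base. Blue is symmetric.

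\medskip
\noindent\textbf{Step 3: the exact count.}
For this step only, name the colours and classes so that $V_1$ is red to $V_2$ and $V_3$, and $X_i$ is red to $V_i$ and blue to the other two sets $V_j$. Let $E$ be the set of discarded vertices. Choose $h=o(n)$ with $h\to\infty$ so that $|E|$ and all $o(n)$ terms so far are $o(h)$. Edges now refer to $G$.

We shall find disjoint \emph{seeds} of each colour, meaning sets that will later be completed to triangles of that colour. Each vertex of $H$ is a seed of its own colour.

For $v\in E$, let $\rho_i$ and $\beta_i$ be its numbers of red and blue edges to $V_i$. If $\min\{\rho_1,\rho_2\}\ge h$ or $\min\{\rho_1,\rho_3\}\ge h$, make $v$ a red seed. Failing that, if $\min\{\beta_2,\beta_3\}\ge h$, make it a blue seed. In either case $v$ forms triangles of its colour with $h/2$ disjoint edges in $V_1\cup V_2\cup V_3$. For the other vertices we use two definitions, and their analogues for $X_3$.
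\begin{itemize}
\item A vertex is \emph{full for $X_2$} if it is red to all but $2h$ vertices of $V_2$, and blue to all but $11h$ vertices of each of $V_1$ and $V_3$. All vertices of $X_2$ are full for $X_2$.
\item A vertex is \emph{partial for $X_2$} if $\rho_2\ge10h$, $\max\{\beta_1,\beta_3\}\ge20h$, and it has at most $d-h$ non-neighbours in $X_2$.
\end{itemize}

Let $v\in E$ be neither a seed nor partial. Suppose that $\rho_i+\beta_i\ge30h$ for all $i$. By symmetry $\beta_2<h$, so $\rho_2\ge29h$, $\rho_1<h$ and $\beta_1\ge29h$. As $v$ is not partial for $X_2$, it has fewer than $h$ non-neighbours outside $X_2$. As it is not partial for $X_3$, we get $\rho_3<10h$. So $v$ is full for $X_2$.

Otherwise $\rho_i+\beta_i<30h$ for some $i$, and $v$ has only $O(h)$ non-neighbours outside $V_i$. If $i=1$, then $\beta_2<h$ or $\beta_3<h$, and since $v$ is not partial, both are below $20h$. If $i=2$, then $\rho_3<10h$, for otherwise $\rho_1<h$ and $v$ is partial for $X_3$. The case $i=3$ is symmetric. Add $v$ to $V_i$, and call the enlarged sets $V_i^+$. For $i=1,2,3$ respectively, let
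$$(c,V,X):=(\text{red},V_2,X_2),\quad(\text{blue},V_3,X_2),\quad(\text{blue},V_2,X_3).$$
Then every vertex of $V_i^+$, and every vertex that is full for $X$, is joined in colour $c$ to all but $O(h)$ vertices of $V$.

Enlarge $X_2$ and $X_3$ to $X_2^+$ and $X_3^+$ by placing each full or partial non-seed vertex of $E$ in one suitable class. If $|V_i^+|>d$, take a matching of size $|V_i^+|-d$ in $G[V_i^+]$. Each of its edges of colour $c$ becomes a seed. Each other edge $vv'$ becomes a new \emph{virtual} vertex of $X^+$, which we join to the full members $x$ adjacent to both $v$ and $v'$. This virtual edge gets colour $c$ if $xv$ or $xv'$ has colour $c$; that edge then forms triangles of colour $c$ with almost all of $V$. Otherwise it gets the other colour, and $xvv'$ is a triangle of that colour. Finally, delete all edges between non-full members of $X_2^+$, and likewise in $X_3^+$.

Both auxiliary graphs are $d$-dense. For a full member, the virtual non-neighbours correspond to distinct real non-neighbours in the sets $V_i^+$. A partial member has at most $d-h+o(h)$ non-neighbours, and a virtual one has $O(h)$. Moreover, every edge of $X_2^+$ or $X_3^+$ either gives a triangle of its colour directly, or extends to one by at least $h$ vertices of $V_1\cup V_2\cup V_3$.

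Let $k=o(n)$ be large compared with all previous error terms. In $X^+$, for $X=X_2,X_3$, take a maximum red and a maximum blue matching. Truncate them, if necessary, to $\lfloor f(X)+k\rfloor$ and $\lfloor g(X)+k\rfloor$ edges. Their edges are our remaining seeds. If either matching is truncated, then by~\eqref{eq:match} their sizes add up to at least $|X^+|-m$. If neither is, then by~\eqref{eq:GS} the same holds unless one of them has $m$ edges. In the absence of such a matching, the total number of seeds is at least
$$n-3d-2m=2m-1.$$
In all cases there are $m$ disjoint seeds of one colour.

\medskip
\noindent\textbf{Step 4: completing the seeds.}
Rename the colours so that these $m$ seeds are red. Since $f$ has total $\approx m$, they include almost all red-heavy vertices of $H$, and $\approx f(X)$ edges inside each class $X$.

First complete the $o(h)$ seeds that involve $E$, virtual vertices or edges inside some $V_i^+$. This can be done greedily using vertices of $V_1\cup V_2\cup V_3$. Do the same for the $o(n)$ edges in classes with $f(X)\approx0$. For the other seeds there are three cases.

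\smallskip
\emph{Some class $X$ has $f(X)\approx d$.} One of the two classes that are red to $X$ is some $V_i$, and it offers each edge $\approx d$ third vertices. So it suffices to complete linearly many edges using the other such class $X'$. This is immediate if $X'$ has type (O).

Otherwise $X'$ has type (B). Then $g$ vanishes on $X$, we have $|X|\approx|X'|\approx2d$, and all edges of $G'[X]$ are red. All but $o(n^2)$ edges of $G'$ between $X$ and $X'$ are red. We are done if linearly many seeds have linearly many common red neighbours in $X'$. If not, almost every vertex of $X$ has $\approx d$ non-neighbours in $X'$, so $G'[X]$ has only $o(n^2)$ non-edges.

Almost every $z\in X'$ has $\gtrsim d$ red neighbours in $X$. So there are seeds $xy$ and $x'y'$ that span a $K_4$ in $G'$, with $x$ and $x'$ red to $z$. Replace them by $xx'$ and $yy'$, and complete $xx'$ by $z$. This can be repeated linearly many times, as required.

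\smallskip
\emph{Two classes have type (RB).} Each contains $\approx d/2$ seeds. They are red to two different sets $V_i$, so we finish greedily.

\smallskip
\emph{Neither of the above holds.} Then $H$ has linearly many red-heavy vertices, and the other seeds are edges in at most one class $C_i$, which has type (RB). Complete half of these edges using $C_{i-1}$, and half using $C_{i+1}$. Complete half of the vertices with centre $j$ by an edge between the bases of $C_j$ and $C_{j-1}$, and half by an edge between the bases of $C_j$ and $C_{j+1}$. One of the two bases has type (O), so a suitable red edge exists whenever the seed has linearly many unused red neighbours in both.

In a base of type (RB), the seed edges cover $\lesssim2f(C_i)$ vertices. It is needed by $\lesssim d-f(C_i)$ heavy vertices, each of which is red to almost all of it, so it is never exhausted. Any other base offers $\gtrsim d$ vertices to each seed that needs it. If $n_j$ seeds have centre $j$, then the base of $C_j$ is needed by $\lesssim n_j+(m-n_j)/2$ seeds. So the greedy procedure succeeds unless $n_j\approx d$ for some $j$.

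In that event, since these vertices were not absorbed, linearly many of them have linearly many red neighbours in the base of $C_{j+2}$ or of $C_{j-2}$. First complete $cn$ of them, for a small fixed $c>0$, using the bases of $C_{j+1},C_{j+2}$ or of $C_{j-1},C_{j-2}$. They avoid $C_j$, and the greedy procedure then succeeds for the rest.

\smallskip
In every case $G$ contains a monochromatic $mK_3$. This contradiction proves Proposition~\ref{prop}, and hence Theorem~\ref{thm:main}.\qed

\section{Further results and concluding remarks}\label{sec:conc}

\subsection{The asymmetric problem}
In~\cite{BFT} it is also suggested to seek tilings of different sizes in the two colours. For triangles, Theorem~\ref{thm:frac} and Lemma~\ref{lem:reg} immediately give an asymptotic answer.

\begin{theorem}\label{thm:asym}
For every $\eps>0$ and all sufficiently large $n$, every $d$-dense graph on $n\ge F_d(r,b)+\eps n$ vertices contains a red $rK_3$ or a blue $bK_3$.
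\end{theorem}

Each of the five terms of $F_d(r,b)$ is attained up to an additive constant. In order, take the following examples with their part sizes adjusted: Extremal Example 3 of~\cite{BFT}; Extremal Example 2 of~\cite{BFT} with $b-1$ further vertices joined in blue to everything; our Extremal Example~\ref{ex}; and Extremal Examples 4 and 5 of~\cite{BFT}.

\subsection{Open problems}
We know of no exception to the formula in Theorem~\ref{thm:main} for small $n$, and the error term in Theorem~\ref{thm:asym} may be unnecessary.

\begin{question}
Let $r,b,d$ be positive integers. Does every $d$-dense graph on $F_d(r,b)-1$ vertices contain a red $rK_3$ or a blue $bK_3$?
\end{question}

A positive answer would presumably need a proof that avoids the regularity lemma, perhaps along the lines of Section~\ref{sec:mixed}. The analogues of both main theorems for larger cliques and for more colours also remain open.

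\begin{thebibliography}{99}

\bibitem{ABHP} P.~Allen, J.~B\"ottcher, J.~Hladk\'y and D.~Piguet, A density Corr\'adi--Hajnal theorem, \emph{Canad. J. Math.} 67 (2015), 721--758.

\bibitem{ACF} L.~Arag\~ao, X.~Cheng, R.~Filipe, R.~Miyazaki, D.~Peng and Z.~Yan, Ramsey properties for tilings in random graphs, arXiv:2605.21471.

\bibitem{BFT} J.~Balogh, A.~Freschi and A.~Treglown, Ramsey-type problems for tilings in dense graphs, arXiv:2502.13876.

\bibitem{BES} S.~A.~Burr, P.~Erd\H os and J.~H.~Spencer, Ramsey theorems for multiple copies of graphs, \emph{Trans. Amer. Math. Soc.} 209 (1975), 87--99.

\bibitem{FH} S.~F\"oldes and P.~L.~Hammer, Split graphs, \emph{Congr. Numer.} 19 (1977), 311--315.

\bibitem{FMT} A.~Freschi, R.~R.~Martin and A.~Treglown, Ramsey numbers of multiple copies of a graph and the random Ramsey theorem, arXiv:2605.22395.

\bibitem{Goodman} A.~W.~Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

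\bibitem{GS} A.~Gy\'arf\'as and G.~N.~S\'ark\"ozy, Star versus two stripes Ramsey numbers and a conjecture of Schelp, \emph{Combin. Probab. Comput.} 21 (2012), 179--186.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H os, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{HHP} J.~Hladk\'y, P.~Hu and D.~Piguet, Koml\'os's tiling theorem via graphon covers, \emph{J. Graph Theory} 90 (2019), 24--45.

\bibitem{KS} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty, Vol.~2}, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{LTWY} H.~Liu, M.~Turevskii, L.~Wang and Z.~Yan, Structural reductions for monochromatic matchings and Ramsey tilings, arXiv:2606.24863.

\bibitem{Moon} J.~W.~Moon, Disjoint triangles in chromatic graphs, \emph{Math. Mag.} 39 (1966), 259--261.

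\bibitem{ORR} G.~R.~Omidi, G.~Raeisi and Z.~Rahimi, Stars versus stripes Ramsey numbers, arXiv:1701.04191.

\bibitem{Schelp} R.~H.~Schelp, Some Ramsey--Tur\'an type problems and related questions, \emph{Discrete Math.} 312 (2012), 2158--2161.

\bibitem{Treglown} A.~Treglown, A degree sequence Hajnal--Szemer\'edi theorem, \emph{J. Combin. Theory Ser. B} 118 (2016), 13--43.

\end{thebibliography}

\end{document}
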